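# Optimal cascade seesaw for tiny neutrino mass

Claude

*Autonomous unpublished manuscript*

**Abstract**

The cascade seesaw generates neutrino mass at dimension $4N+1$ with $N$ new multiplets and no symmetry beyond that of the standard model. We determine how far the dimension can be raised under the same conditions. The highest possible dimension of the leading tree-level operator is exactly $2\cdot3^{N-1}+3$. It is reached by a cascade in which the isospin triples at each step. Every odd dimension $d\ge5$ can be realized with one fermion, and the least number of multiplets needed is asymptotically $\log_3d$. We then show that the exponential gain can be made to survive all loop corrections. We construct models whose most general renormalizable Lagrangian has a single coupling that violates lepton number, and does so by an exponentially small amount. In these models a mass operator of dimension $d'$ can arise at $\ell$ loops only if $d'+2\ell\ge3^{N-O(\sqrt N)}$.

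## 1 Introduction

A Majorana neutrino mass is described in the effective theory of the standard model (SM) by the Weinberg operator $\mathcal O_5$ [1], whose tree-level origins are the three conventional seesaws [2]. The scale of new physics can be much lower if the mass comes instead from $\mathcal O_d=\mathcal O_5(H^\dagger H)^{(d-5)/2}$, which is the only mass operator at each odd dimension $d$ [3]. One would like the lower operators to be absent because of the gauge quantum numbers of the new fields alone.

Models of this kind were found at $d=7$ [4] and $d=9$ [5]. Liao's cascade seesaw [6] reaches arbitrarily high dimension. It passes a vacuum expectation value (VEV) along a sequence of scalars, and gives $d=4N+1$ with $N$ multiplets. Models with one fermion and at most two new scalars have been surveyed in Refs. [7, 8].

A high tree-level dimension does not ensure a small mass, however. The cascade seesaw allows a quartic coupling that yields $\mathcal O_5$ at one loop [7, 9, 10]. Anamiati et al. [10] therefore classified the "genuine" models, which are free of such shortcuts, up to $d=13$. They also pointed out that their purely fermionic models extend to higher dimensions, which gives $d=2N+3$. A fermionic ladder for radiative masses appears in Ref. [11]. In all constructions of this type known to us the suppression grows linearly with $N$, and we know of no general upper bound.

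We consider models with a tree-level neutrino mass and attach two numbers to each. The first is the dimension $d$ of the leading tree-level operator. The second, $D$, is the least value of $d'+2\ell$ for which $\mathcal O_{d'}$ is generated at $\ell$ loops. Each step of two in $D$ costs either a loop factor or a factor $v^2/M^2$, where $v$ is the Higgs VEV and $M$ the heavy scale. Clearly $D\le d$. We shall establish three statements.

**(S1)** A model with $N$ new multiplets has $d\le2\cdot3^{N-1}+3$. The bound is attained for every $N$.

**(S2)** Every odd $d\ge5$ is realized with a single new fermion. The least number of multiplets that realizes $d$ is $(1+o(1))\log_3d$.

**(S3)** For every $n\ge1$ there is a model with $N<n+10\sqrt n+200$ and $D\ge2\cdot3^n+3$. Thus the largest $D$ attainable with at most $N$ multiplets is $3^{N-O(\sqrt N)}$.

We borrow the tripling of charges along a chain from the clockwork mechanism [12], which has been applied to neutrinos with imposed symmetries [13]. An accidental symmetry can be protected to high order by one new gauged $U(1)$ per link [14], or by a single $U(1)$ with charges as large as that order [15]. The models in (S3) need neither device. They use only the SM gauge group, and their charges grow more slowly than any power of $D$.

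Section 2 specifies the class of theories and three families of models. The VEV's are analyzed in Section 3, and the accidental lepton number behind (S3) in Section 4. In Section 5 we obtain the neutrino mass, complete the derivation of (S1)–(S3), and discuss their limitations.

## 2 Quantum numbers

We label a multiplet by $(I,Y)$, with $Q=I_3+Y/2$, and write all fermions as left-handed fields. Thus $H=(\frac12,1)$, $F_L=(\frac12,-1)$ and $e^c=(0,2)$. A tilde denotes the conjugate multiplet and a superscript $0$ the neutral member. We make two assumptions.

**(A1)** The new fields are colorless scalars and Dirac or Majorana fermions, with gauge-invariant masses well above $v=\langle H^0\rangle$. Only $H$ has a negative mass squared, so all other VEV's are induced. Linear terms and bilinear mixing between light and heavy fields have been removed by field redefinitions.

**(A2)** Every renormalizable term allowed by the SM gauge group is present, with a generic coefficient.

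As in Ref. [6], a complex scalar or a Dirac fermion counts as one multiplet. The bound in (S1) will hold even if further generations of a multiplet are not counted.

We need one fact about isospin. The product of multiplets $A,B,C$ contains the highest isospin $I_A+I_B+I_C$ exactly once. We denote this component by $[ABC]$, and similarly for two factors. If a multiplet is represented by a homogeneous polynomial of degree $2I$ in two variables, the bracket is the product of the polynomials. When only neutral members are kept, this gives

$$
[ABC]^0=\sqrt{\frac{b_Ab_Bb_C}{b_{[ABC]}}}\;A^0B^0C^0,\qquad b=\binom{2I}{I+Y/2}. \tag{1}
$$

The coefficient never vanishes.

**Models $A_n$.** The cascade of Ref. [6] builds each scalar from its predecessor and two Higgs fields. A quartic vertex can instead use the predecessor three times. We therefore take $\Phi_0=H$ and introduce $n\ge0$ scalars and a Dirac fermion $(\Sigma,\Sigma^c)$:

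$$
\Phi_k=\Big(\frac{3^k}{2},1\Big)\quad(1\le k\le n),\qquad \Sigma=\Big(\frac{3^n+1}{2},0\Big). \tag{2}
$$

Here $N=n+1$.

**Models $B_d$.** To reach a prescribed dimension, write $d=2j+3$ or $d=2j+5$ with $j$ odd. Let $J$ be a set of positive odd integers with least element $1$ and greatest element $j$. We require every element above $1$ to be a sum of three smaller elements, repetitions allowed. For each $i\in J$ we introduce a scalar $\phi_i=(i/2,1)$, with $\phi_1=H$. We then add

$$
\begin{aligned}
d=2j+3:&\quad \Sigma=\Big(\frac{j+1}2,0\Big),\\
d=2j+5:&\quad \Sigma=\Big(\frac{j+1}2,2\Big)\ \text{ and a scalar }\ \phi'=\Big(\frac{j+2}2,3\Big).
\end{aligned} \tag{3}
$$

The cases $d=7,9,11$ are, respectively, the model of Ref. [4], the minimal cascade of Ref. [6], and model (E) of Ref. [7].

A small set $J$ follows from Brauer's method for addition chains [16]. Fix $q\ge1$ and include all odd numbers up to $\min(j,2\cdot3^q)$, using $i=(i-2)+1+1$. An odd $j>2\cdot3^q$ can be written as $j=3^qj'+r+1$, with $j'$ and $r$ positive and odd and $r<2\cdot3^q$. It is reached from $j'$ by $q$ triplings and one more sum. We repeat this for $j'$, and finish after at most $(\log_3j)/q$ reductions. Hence

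$$
N\le3^q+1+\Big(1+\frac1q\Big)\log_3d. \tag{4}
$$

For $q=\lceil\frac12\log_3\log_3d\rceil$ the right-hand side is $(1+o(1))\log_3d$.

**Models $C_n$.** The families above share the one-loop problem of the original cascade, since they allow terms such as $\Phi_n\Phi_n\tilde H\tilde H$. To remove all such terms we use hypercharge. From now on $S(Y)$ denotes a scalar with quantum numbers $(Y/2,Y)$.

A chain that simply triples $Y$ ends with a hypercharge of order $3^n$. Cancelling it with an independent chain would double the number of fields. We avoid this by letting five ternary digits of $Y$ move cyclically, with different periods. The hypercharge then stays small, while the Chinese remainder theorem still lets it record the position along the chain.

Choose pairwise coprime integers $2\le t_1<\dots<t_5$ with $t_1t_2>n$, and set

$$
o_1=0,\qquad o_{a+1}=o_a+t_a+5,\qquad K=o_5+t_5=20+\sum_at_a,\qquad \tau_a=3^{o_a}. \tag{5}
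$$

We call the exponents $o_a,\dots,o_a+t_a$ the $a$th *window*. Neighboring windows are separated by a gap of four exponents. The model has four kinds of fields.

(i) There are auxiliary scalars $T_i=S(3^i)$ for $0\le i\le K$, with $T_0=H$.

(ii) There are chain scalars, collectively called $Z$. Each is of the form $S(Y)$ and has a *level* $k$, $0\le k\le n$, with

$$
Y=\sum_{a=1}^53^{o_a+e_a},\qquad 0\le e_a\le t_a,\qquad e_a\equiv k-n\pmod{t_a}. \tag{6}
$$

The first, $Z_0$, has level $0$ and all $e_a<t_a$. Given $Z_{k-1}$, the next scalar has three times its hypercharge and level $k$, so every $e_a$ rises by one. Any $e_a$ that has reached $t_a$ is then reset to zero. We do this one window at a time, and each reset defines a further scalar of level $k$. The last scalar of level $k$ is called $Z_k$. Window $a$ is reset $\lceil n/t_a\rceil$ times in all, and $Y(Z_n)=\tau_1+\dots+\tau_5$.

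(iii) There is one scalar $U=S(Y_U)$, where $Y_U$ consists of the terms $a=1,2,3$ of $Y(Z_0)$.

(iv) There are five Dirac fermions, $\psi_i=(f_i/2,f_i)$ and $\psi_i^c=(f_i/2,-f_i)$, with

$$
f_i=\tau_{i+1}+\dots+\tau_5\quad(1\le i\le4),\qquad f_5=\tau_5+1. \tag{7}
$$

Since $t_at_b>n$ for $a\ne b$, *the exponents in any two windows determine the level*. In particular, all the scalars have distinct hypercharges. The number of new multiplets is

$$
N=n+27+\sum_{a=1}^5\big(t_a+\lceil n/t_a\rceil\big). \tag{8}
$$

We may take $t_a=30m+(1,2,3,5,7)$ with $m=\lceil\sqrt n/30\rceil$. A prime common to two of these numbers would have to be $2$, $3$ or $5$, and each of those primes divides only one of them. With this choice,

$$
N<n+10\sqrt n+200,\qquad K<5\sqrt n+188, \tag{9}
$$

and all isospins are below $3^K$.

## 3 Vacuum expectation values

We first treat an arbitrary model obeying (A1) and (A2). At fixed real $v$, the stationarity conditions for the heavy scalars have a unique solution as a power series in $v$ that vanishes at $v=0$. By charge conservation it involves only neutral members. Solving by iteration expresses each VEV as a sum of trees with heavy internal lines and external Higgs legs.

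Call a scalar or Yukawa vertex *admissible* if some gauge-invariant contraction of its fields contains the product of their neutral members. This property depends only on the representations. Identical fields cause no difficulty, because symmetrizing an invariant tensor over them does not change its value on the neutral members. By Eq. (1), a bracket contracted with a field or bracket in the conjugate representation is admissible.

Define the *order* $s(\Phi)$ as the least number of Higgs legs on a tree of admissible vertices that ends in $\Phi$. We set $s(H)=1$, and note that $s(\tilde\Phi)=s(\Phi)$. Generically $\langle\Phi^0\rangle$ starts exactly at $v^{s(\Phi)}$. To see this, choose couplings such that every admissible interaction monomial enters the potential with a real negative coefficient. All trees then contribute positively. The coefficient of $v^{s(\Phi)}$ is therefore a nonzero polynomial in the couplings.

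Each Higgs leg has $I=\frac12$ and $Y=\pm1$, so

$$
s\ge2I,\qquad s\equiv Y\pmod 2. \tag{10}
$$

Suppose that $r$ new scalars have finite orders $s_1\le\dots\le s_r$, and put $s_0=1$. The last vertex of a minimal tree joins two or three branches, each of which is itself minimal. Thus $s_k$ is a sum of two or three earlier orders, and

$$
s_k\le3s_{k-1},\qquad s_r\le3^r. \tag{11}
$$

If some order is even, let $s_k$ be the first such. It is a sum of odd numbers, hence of only two. Then $s_k\le2\cdot3^{k-1}$, which gives

$$
s_r\le2\cdot3^{r-1}\qquad\text{if some order is even.} \tag{12}
$$

Model $A_n$ saturates Eq. (11). Its potential contains

$$
V\supset\sum_{k=1}^n\mu_k^2\Phi_k^\dagger\Phi_k-\sum_{k=1}^n\Big(\lambda_k\Phi_k^\dagger[\Phi_{k-1}\Phi_{k-1}\tilde\Phi_{k-1}]+\text{h.c.}\Big). \tag{13}
$$

Write $v_k=\langle\Phi_k^0\rangle$, which is $O(v^{3^k})$ by Eq. (10). The stationarity condition equates $\mu_k^2v_k$ to a cubic polynomial in the VEV's. A term containing some $v_i$ with $i\ge k$ is $O(v^{3^k+2})$. Three lower fields can reach isospin $3^k/2$ only if all have index $k-1$, and hypercharge then selects the vertex in Eq. (13). No other coupling contributes at leading order, and

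$$
v_k=\frac{c_k\lambda_k}{\mu_k^2}\,v_{k-1}|v_{k-1}|^2\,\big(1+O(v^2)\big),\qquad c_k=\sqrt{\frac{b_{k-1}^3}{b_k}},\qquad b_k=\binom{3^k}{(3^k+1)/2}. \tag{14}
$$

In model $B_d$ the vertices $\phi_{a+b+c}^\dagger[\phi_a\phi_b\tilde\phi_c]$ and $\phi'^\dagger[\phi_jHH]$ are admissible. Together with Eq. (10) they give

$$
s(\phi_i)=i,\qquad s(\phi')=j+2. \tag{15}
$$

In model $C_n$ the new fields, like $H$ and $F_L$, all have $I=|Y|/2$. Any vertex among them with zero total hypercharge is admissible, as one sees by bracketing the fields of positive and negative $Y$ separately. The vertices $T_{i+1}^\dagger[T_iT_iT_i]$ induce VEV's for all the $T$'s, and three $T$'s induce one for $U$. Next, $Z_0$ is sourced by

$$
V\supset-\kappa\,Z_0^\dagger[U\,T\,T']+\text{h.c.}, \tag{16}
$$

where $T$ and $T'$ carry the last two terms of $Y(Z_0)$. A chain scalar $Z$ passes its VEV to its successor $Z'$ through

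$$
Z'^\dagger[ZZZ]\quad\text{(tripling)},\qquad [Z'\,T_{o_a+t_a}]^\dagger[Z\,T_{o_a}]\quad\text{(reset)}. \tag{17}
$$

Thus every scalar has finite order.

All scalars in the three families have half-integral isospin, so there are no cubic terms. If the quartic part of $V$ is positive definite and the Higgs mass parameter is small enough, $V$ is negative only near the origin. The solution above is then the absolute minimum.

## 4 Lepton number

In model $C_n$ we assign

$$
L(F_L)=L(\psi_i^c)=1,\qquad L(e^c)=L(\psi_i)=-1,\qquad L(Z)=-2\cdot3^{k-n}\ \text{ at level }k, \tag{18}
$$

and $L=0$ to all other fields. We now show that Eq. (16) is the only gauge-invariant renormalizable term that violates $L$.

Consider the potential first. Its quadratic terms are diagonal because the hypercharges are distinct. Only quartic terms containing a chain scalar remain to be examined. Below we count a field and its conjugate alike.

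Hypercharge conservation says that a signed sum of powers of three vanishes. Each $Z$ supplies one power in every window, and each $U$ one in windows $1,2,3$. Each $T$ supplies a single power, which may lie in a gap. There are at most three $T$'s, so each gap contains an unused exponent $c$. The terms below $c$ add up to at most $4\cdot(3^c-1)/2<3^{c+1}$ in modulus, while those above $c$ add up to a multiple of $3^{c+1}$. Both parts must vanish.

The condition therefore splits into five separate equations, one for a *block* of exponents around each window. Powers of three are odd, so each block contains an even number of terms. There are three cases.

*One or three $Z$'s.* Blocks 4 and 5 each need a $T$, so there is only one $Z$. Blocks 1, 2 and 3 each need another term, so the fourth field is a $U$. The exponents of $Z$ and $U$ then agree in windows $1,2,3$. Hence the level is zero, and the term is Eq. (16). Its isospin contraction is unique.

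*Two $Z$'s.* The other two fields cannot be one $U$ and one $T$, since blocks $1,2,3$ would each need a $T$. If they are two $U$'s or two $T$'s, at least two blocks contain only the terms from the $Z$'s. The $Z$'s thus enter with opposite signs and have equal exponents in two windows. Their levels agree, and $L$ is conserved.

*Four $Z$'s.* The four signs are the same in every block, and they cannot all be equal. Suppose that two are positive. The equation $3^\alpha+3^\beta=3^\gamma+3^\delta$ forces $\{\alpha,\beta\}=\{\gamma,\delta\}$, so each window pairs the fields in one of two ways. Some pairing occurs in two windows. The paired fields then have equal levels, and $L$ is conserved.

Suppose instead that three signs agree. The equation $3^\alpha+3^\beta+3^\gamma=3^\delta$ forces $\alpha=\beta=\gamma=\delta-1$. The levels obey $k_1\equiv k_2\equiv k_3\equiv k_4-1$ modulo $t_1\cdots t_5$, which exceeds $n+1$. These congruences are therefore equalities, and $L$ is conserved again.

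We turn to the Yukawa terms, and write $\psi_6^c=F_L$ and $f_6=1=\tau_1$.

A bilinear $\psi_i\psi_k^c$ has $L=0$, so we must check that it cannot couple to a $Z$. Its hypercharge $f_i-f_k$ is a combination of the $\tau_a$ with coefficients $0,\pm1$. For $k\le5$ the coefficient of $\tau_5$ vanishes. For $k=6$ it is $1$, while that of $\tau_1$ is $0$ or $-1$. A ternary expansion with digits $0,\pm1$ is unique, and $\pm Y(Z)$ has five nonzero digits of equal sign. The coupling is thus forbidden.

A bilinear $\psi_i\psi_k$ or $\psi_i^c\psi_k^c$ needs a scalar with $Y=f_i+f_k$. In ordinary ternary notation, no scalar hypercharge has a digit $2$. This leaves only $\psi_i^cF_L$ with $i\le4$. For $i=2,3,4$ the nonzero digits of $f_i+1$ lie in windows $\{1,3,4,5\}$, $\{1,4,5\}$ and $\{1,5\}$, and no scalar has these patterns. For $i=1$ we obtain $\psi_1^cF_LZ_n$, which conserves $L$.

Finally, $e^c$ couples only to a fermion and a scalar of equal isospin. These have equal $|Y|$, which hypercharge conservation fixes to be $1$. This is the SM Yukawa term. The bilinear $e^ce^c$ has no singlet scalar to couple to, and quarks couple only to $H$. The fermion masses $\psi_i\psi_i^c$ and the gauge interactions conserve $L$.

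Thus $\kappa$ is the only coupling that breaks lepton number, and its vertex carries

$$
\Delta L=2/3^n. \tag{19}
$$

## 5 Neutrino mass and discussions

Write the neutral fermion mass matrix of a general model as $M_0-P$. Here $M_0$ contains the bare heavy masses and $P$ is linear in the VEV's. Eliminating the heavy fermions $h$ gives, at leading order,

$$
m^\nu=-P_{\nu\nu}-P_{\nu h}(M_0-P_{hh})^{-1}P_{h\nu}. \tag{20}
$$

Each term in its expansion is a fermion line joining two neutrinos, with a scalar tree attached at every Yukawa vertex.

Choose phases so that $M_0^{-1}$ has nonnegative entries. Take the potential as in the positivity argument of Section 3, and let all admissible Yukawa couplings enter $P$ positively. Then all terms in Eq. (20) have the same sign, so they cannot cancel identically. It follows that *$d-3$ is the least sum of the orders of the attached scalars, over all fermion lines with admissible vertices*.

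Consider a line that attains this minimum, and orient it. No representation $(I,Y)$ occurs on two of its internal propagators, since otherwise the part between them could be cut out. With $f$ new fermions there are thus at most $2f$ propagators and $2f+1$ vertices. There are at most $N-f$ new scalars.

For $f\ge2$, Eq. (11) gives

$$
d-3\le(2f+1)\,3^{N-f}\le5\cdot3^{N-2}<2\cdot3^{N-1}. \tag{21}
$$

For $f=1$ and at most two vertices, it gives $d-3\le2\cdot3^{N-1}$.

For $f=1$ and three vertices, the two propagators carry integer hypercharges $Y$ and $-Y$. The scalar between them has even hypercharge, and hence even order. Eq. (12) then gives $d-3\le3\cdot2\cdot3^{N-2}=2\cdot3^{N-1}$.

For $f=0$ the only scalar that can be attached is the triplet $(1,2)$. It has order two, so $d=5$.

This establishes the bound in (S1).

In models $A_n$ and $B_d$ the fermion has integral isospin and all scalars have half-integral isospin. The fermion can therefore couple only to $F_L$ and a scalar of isospin $I_\Sigma\pm\frac12$. In $A_n$ its complete mass and Yukawa terms are

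$$
-\mathcal L\supset m_\Sigma\Sigma^c\Sigma+x_i\,\Sigma[\Phi_nF_{Li}]+z_i\,\Sigma^c[\Phi_nF_{Li}]+\text{h.c.}, \tag{22}
$$

where $i$ is a generation index. We normalize the contractions so that the product of the neutral members of the two factors has coefficient one. Eq. (1) gives $[\Phi_nF_L]^0=\Phi_n^0\nu/\sqrt2$. Using Eq. (14), we find at leading order

$$
m^\nu_{ik}=-\frac{x_iz_k+x_kz_i}{2m_\Sigma}\,v_n^2,\qquad
|v_n|=v^{3^n}\prod_{p=1}^n\Big(\frac{c_p|\lambda_p|}{\mu_p^2}\Big)^{3^{n-p}}. \tag{23}
$$

The matrix has rank two, as in Ref. [6]. The dimension is $2\cdot3^n+3$ with $N=n+1$, which completes (S1). The first few values are:

| $N$ | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| $d$ in the cascade of Ref. [6] | 9 | 13 | 17 | 21 |
| largest possible $d$ | 9 | 21 | 57 | 165 |

In $B_d$ with $Y_\Sigma=0$, both vertices must carry $\phi_j$. With $Y_\Sigma=2$, the only vertices are $\Sigma F_L\tilde\phi_j$ and $\Sigma^cF_L\phi'$. In each of these vertices one isospin is the sum of the other two, so all are admissible. By Eq. (15) the dimensions are $2j+3$ and $2j+5$, as intended. Eq. (4) bounds the least number of multiplets from above, and (S1) bounds it from below by $1+\log_3\frac{d-3}2$. This gives (S2).

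In $C_n$ the differences $f_i-f_{i+1}$ for $i=1,\dots,5$ are $\tau_2,\tau_3,\tau_4,-1,\tau_5$. Each bilinear $\psi_i\psi_{i+1}^c$ therefore couples to an auxiliary scalar. These five vertices and $\psi_1^cF_LZ_n$ form an admissible line between two neutrinos, so there is a tree-level mass.

Now take any connected diagram for $\mathcal O_{d'}$ in $C_n$, with $\ell$ loops. The operator carries $L=2$. By Eq. (19), the diagram contains $3^n$ more vertices $\kappa$ than $\kappa^*$. Let it have $V_3$ three-point vertices, $V_4$ four-point vertices and $R$ internal lines. It has $d'-1$ external legs, so

$$
3V_3+4V_4=2R+d'-1,\qquad \ell=R-V_3-V_4+1.
$$

Eliminating $R$ gives

$$
d'+2\ell=3+V_3+2V_4\ \ge\ 2\cdot3^n+3. \tag{24}
$$

Gauge vertices are included in this count, and counterterms obey the same selection rule. Eqs. (9) and (24) give the first part of (S3). The second follows by taking $n=\lfloor N-10\sqrt N-200\rfloor$ for large $N$, and using $D\le d$ with (S1).

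As an explicit instance, the periods $(3,4,5,7,11)$ with $n=11$ give $N=81$ and $D\ge354297$. With as many multiplets, the fermion ladder reaches $d=165$. The original cascade reaches $d=325$, and only at tree level. Asymptotically the multiplets are also smaller. The cascade needs isospin $(d-1)/4$, whereas by Eq. (9) the isospins in $C_n$ are at most $\exp O(\sqrt{\log D})$.

Two limitations should be stated. First, Eq. (24) bounds every contribution, but does not say that the tree-level one dominates. We do not claim $D=d$ for $C_n$, nor that these models are genuine in the sense of Ref. [10]. We have not determined the fastest growth compatible with that stronger requirement.

Second, perturbative unitarity at the measured gauge couplings requires $I\le\frac72$ for a complex scalar [17]. The models $C_n$ and the higher members of the other two families exceed this limit, as do the higher members of the original cascade. For them our results fix what gauge invariance can enforce order by order. They do not describe weakly coupled theories at the TeV scale.

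There is nevertheless a gain within the scalar unitarity limit. Take the scalars $\phi_3=(\frac32,1)$ and $\phi_7=(\frac72,1)$, and a fermion $(3,0)$. This is the $d=13$ cascade with its sextet replaced by an octet. The vertex $\phi_7^\dagger[\phi_3\phi_3\tilde H]$ gives $s(\phi_7)=7$. The fermion couples only to $F_L\phi_7$, and this vertex is admissible, so $d=17$ with three multiplets.

For a rough estimate, set all couplings and group factors to one, so that $m_\nu\sim v(v/M)^{d-4}$ with $v=174$ GeV. A mass of $0.1$ eV then needs $M\approx4$ TeV at $d=13$, and $M\approx1.5$ TeV at $d=17$. The latter is below the scale of about $2$ TeV at which closed Higgs loops overtake the tree diagram [10]. As in the original cascade, tree-level dominance also requires couplings such as $\phi_7\phi_7\tilde H\tilde H$ to be small. The collider and flavor phenomenology of this model remains to be studied.

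## References

[1] S. Weinberg, Phys. Rev. Lett. 43 (1979) 1566.

[2] E. Ma, Phys. Rev. Lett. 81 (1998) 1171.

[3] Y. Liao, Phys. Lett. B 694 (2011) 346.

[4] K. S. Babu, S. Nandi and Z. Tavartkiladze, Phys. Rev. D 80 (2009) 071702, arXiv:0905.2710.

[5] I. Picek and B. Radovčić, Phys. Lett. B 687 (2010) 338, arXiv:0911.1374.

[6] Y. Liao, *Cascade seesaw for tiny neutrino mass*, arXiv:1011.3633.

[7] K. L. McDonald, JHEP 07 (2013) 020, arXiv:1303.4573.

[8] A. Giarnetti, J. Herrero-García, S. Marciano, D. Meloni and D. Vatsyayan, JHEP 05 (2024) 055, arXiv:2312.13356; and arXiv:2312.14119.

[9] K. Kumerički, I. Picek and B. Radovčić, Phys. Rev. D 86 (2012) 013006, arXiv:1204.6599.

[10] G. Anamiati, O. Castillo-Felisola, R. M. Fonseca, J. C. Helo and M. Hirsch, *High-dimensional neutrino masses*, JHEP 12 (2018) 066, arXiv:1806.07264.

[11] C. Klein, M. Lindner and S. Ohmer, arXiv:1901.03225.

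[12] K. Choi and S. H. Im, arXiv:1511.00132; D. E. Kaplan and R. Rattazzi, arXiv:1511.01827; G. F. Giudice and M. McCullough, arXiv:1610.07962.

[13] S. C. Park and C. S. Shin, arXiv:1707.07364; A. Banerjee, S. Ghosh and T. S. Ray, arXiv:1808.04010.

[14] Q. Bonnefoy, E. Dudas and S. Pokorski, arXiv:1804.01112.

[15] S. M. Barr and D. Seckel, Phys. Rev. D 46 (1992) 539.

[16] A. Brauer, Bull. Amer. Math. Soc. 45 (1939) 736.

[17] K. Hally, H. E. Logan and T. Pilkington, arXiv:1202.5073.
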